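\documentclass[11pt]{article}
\usepackage[textwidth=6in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{plain}[theorem]{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qal}{\mathbb{Q}^{\mathrm{al}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sss}{\mathcal{S}_{\mathrm{ss}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

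\title{Rational Tate classes and Weil classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Milne showed that the abelian varieties over $\overline{\F}_p$ carry
at most one good theory of rational Tate classes. I give a short proof, which
also identifies the theory: it is spanned by the pull-backs of specialized Weil
classes. The tools are Tate's theorem on homomorphisms and the
Shimura--Taniyama formula. Milne asserts uniqueness, more generally, on every
class of varieties with semisimple Frobenius maps. I give a criterion for two
theories to agree on such a class, and show that the assertion in this
generality contradicts the Hodge conjecture for CM abelian varieties.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

A smooth projective variety over an algebraic closure $\F$ of $\F_p$ has a
space of $l$-adic Tate classes for each prime $l$, and the algebraic classes
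are expected to form a common $\Q$-structure on these spaces. Milne (2009)
axiomatized such $\Q$-structures as \emph{theories of rational Tate classes}.
He called a theory \emph{good} if it contains the specializations of the Hodge
classes on CM abelian varieties. His main theorem says that two good theories
are equal.

The substance of the theorem is the case of abelian varieties. Milne's proof of
it uses the theory of Lefschetz groups (Milne 1999a), the equality $P=L\cap S$
relating the Weil-number, Lefschetz, and Serre groups (Milne 1999b, 6.1),
versions of the theorems of Clozel (1999) and Jannsen (1992), and tannakian
duality. The recent accounts of this theorem and of the Tate conjecture for
abelian varieties rest on the same group-theoretic argument (Milne 2025,
Introduction; Milne 2026, \S3).

I use none of these. Instead, I prove the following statement directly (\S2).
\begin{quote}
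Every $\ell$-adic Tate class on an abelian variety $X$ over $\F$ is a linear
combination of classes $f^*\gamma_0$, where $\gamma$ is a Hodge class on a CM
abelian variety $A$ and $f$ is a homomorphism from $X$ to the reduction of $A$.
\end{quote}
A good theory contains the classes $f^*\gamma_0$, and so it must be their
$\Q$-span (Theorem \ref{unique}). The idea is to lift eigenvalues, without
trying to lift $X$. The Tate classes are spanned by products of $2r$ Frobenius
eigenvectors in $H^1(X)$ whose eigenvalues have product $q^r$. Each eigenvalue
comes from a CM type, of which only the number of elements above each $p$-adic
prime is prescribed. This leaves enough freedom to make the $2r$ types cover
every embedding exactly $r$ times. The product of the corresponding abelian
varieties then carries Weil classes, and these are the $\gamma$'s. Milne's two
other fundamental theorems, including that the Hodge conjecture for CM abelian
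varieties implies the Tate conjecture for abelian varieties over $\F$, follow
by linear algebra (\S3).

Milne states uniqueness in greater generality than this. His introduction
claims it for every class of varieties with semisimple Frobenius maps, and his
Theorem 3.3 for the class $\Sss$ of all such varieties. \emph{I do not prove
these statements.} His reduction of them to abelian varieties has a gap, and
the position is as follows (\S4).
\begin{enumerate}
\item[(a)] The claim for every class is false if the Hodge conjecture holds for
CM abelian varieties: a Kummer surface gives a counterexample (Theorem
\ref{kummer}). A proof of that case of the Hodge conjecture has been released
as a preprint (OpenAI 2026; see Milne 2026, \S2). The uniqueness results below
do not use it.
\item[(b)] On an arbitrary class, I give a necessary and sufficient condition
for two good theories to agree. It shows that two good theories on $\Sss$ agree
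on every variety of abelian type and on every variety satisfying the Tate
conjecture. For the remaining varieties in $\Sss$, uniqueness requires a weak
form of the Tate conjecture (Remark \ref{open}), and I leave it open.
\end{enumerate}

The model for \S2 is the theorem of Andr\'e (1992), refining Deligne (1982,
\S5), that the Hodge classes on a complex CM abelian variety are sums of
pull-backs of Weil classes; see also Milne 2020 and OpenAI 2026, \S2. There the
CM types are given in advance, and the criterion of Pohlmann (1968) says that
they are balanced. Choosing a CM type for a single Weil number is the main step
in the theorem of Honda (1968; see Tate 1971). What I add is the simultaneous
choice in Lemma \ref{types}, made by the wrap-around rule of scheduling theory
(McNaughton 1959). Among related results, Andr\'e (2006) shows that the Tate
classes on abelian varieties over $\F$ are spanned by motivated classes, and
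Broe (2026) obtains the exceptional Tate classes on abelian fourfolds from Weil
classes by multiplying a CM lift by auxiliary elliptic curves.

\subsection*{Conventions}

The notation is that of Milne 2009, whose statements are numbered as in version
3 of the preprint. Varieties are smooth and projective. I write $\Qal$ for the
field of algebraic numbers in $\C$, $\iota$ for complex conjugation, and $\F$
for the residue field of a fixed $p$-adic prime $w$ of $\Qal$. A prime
$\ell\neq p$ is fixed, and $l$ runs over all primes, $p$ included.

Let $X$ be a variety over $\F$. For $l\neq p$, $H_l^*(X)$ is its $l$-adic
cohomology, and $H_p^*(X)$ is its crystalline cohomology with scalars extended
to the completion of $\Qal$ at $w$. Their restricted product is $H_\A^*(X)$,
and $\langle\cdot\rangle$ is the trace map in top degree. The $\Q_l$-space
$\cT_l^r(X)\subset H_l^{2r}(X)(r)$ of \emph{Tate classes} consists of the
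classes fixed by the Frobenius element of some model of $X$ over a finite
field. For $l=p$, this means that the class lies in the crystalline cohomology
of the model and is fixed by the semilinear map $F$.

A CM abelian variety $A$ over $\Qal$ has a reduction $A_0$ over $\F$ (Serre and
Tate 1968), and there is an isomorphism of algebras, functorial in $A$,
\begin{equation}\label{comp}
H^*(A(\C),\Q)\otimes\Q_\ell\simeq H_\ell^*(A_0).
\end{equation}
A Hodge class $\gamma$ on $A$ is absolutely Hodge (Deligne 1982), and so has a
specialization $\gamma_0\in H_\A^{2*}(A_0)(*)$. The $\ell$-component of
$\gamma_0$ is the image of $\gamma$ under (\ref{comp}).

\section{Preliminaries}

Fix an algebraic closure $\Omega$ of $\Q_\ell$ and an embedding
$\Qal\to\Omega$, and put $H^*(X)=H_\ell^*(X)\otimes\Omega$. In this section and
the next, Tate twists are omitted.

\subsection*{Two classical theorems}

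A \emph{Weil $q$-integer} is an algebraic integer whose conjugates all have
absolute value $q^{1/2}$. Such an $\alpha$ satisfies
$\alpha\cdot\iota\alpha=q$, and so it is a unit away from $p$.

\begin{plain}[Weil, Tate]\label{tate}
Let $X$ and $Y$ be abelian varieties over $\F$ with models over $\F_q$. The
algebra $H^*(X)$ is the exterior algebra on $H^1(X)$. The Frobenius
endomorphism acts semisimply on $H^1(X)$, and its eigenvalues are Weil
$q$-integers. Every linear map $H^1(Y)\to H^1(X)$ commuting with Frobenius is
an $\Omega$-linear combination of maps $f^*$ with $f\in\Hom(X,Y)$ (Tate 1966).
\end{plain}

Let $K\subset\Qal$ be a CM field, Galois over $\Q$ with group $\Gamma$. Then
$\iota$ is central in $\Gamma$. A \emph{CM type} is a subset $\Phi$ such that
$\Gamma=\Phi\sqcup\iota\Phi$. For a prime $v\mid p$ of $K$, let
\[
\Gamma_v=\{\sigma\in\Gamma\mid \sigma v=w|K\}.
\]
These sets partition $\Gamma$, each has $[K_v:\Q_p]$ elements, and
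$\iota\Gamma_v=\Gamma_{\iota v}$.

\begin{plain}[Shimura, Taniyama]\label{st}
For each CM type $\Phi$ there is an abelian variety $A$ over $\Qal$ with a
homomorphism $K\to\End(A)\otimes\Q$ such that $H^1(A(\C),\Q)$ has dimension $1$
over $K$, and the line in $H^1(A(\C),\C)$ on which $K$ acts through $\sigma$
has type $(1,0)$ if $\sigma\in\Phi$ and type $(0,1)$ otherwise. Over any
sufficiently large number field, $A$ has a model with good reduction at $w$,
and the Frobenius endomorphism of the reduction is induced by an element
$\beta$ of $K$. If the residue field has $q'$ elements, then
\[
\frac{\ord_v\beta}{\ord_v q'}=\frac{|\Phi\cap\Gamma_v|}{|\Gamma_v|}
\qquad\text{for all }v\mid p
\]
(Tate 1971, Lemmes 4 and 5).
\end{plain}

\subsection*{Balanced CM types}

\begin{lemma}\label{types}
Let $\alpha_1,\dots,\alpha_{2r}$ be Weil $q$-integers with product $q^r$. There
exist a Galois CM field $K$ containing them and CM types
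$\Phi_1,\dots,\Phi_{2r}$ on $K$ such that
\begin{enumerate}
\item[\textup{(a)}] $|\Phi_i\cap\Gamma_v|/|\Gamma_v|=\ord_v\alpha_i/\ord_v q$
for all $i$ and all $v\mid p$;
\item[\textup{(b)}] each $\sigma\in\Gamma$ lies in $\Phi_i$ for exactly $r$
values of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be generated by the conjugates of the $\alpha_i$, the $(q-1)$st roots
of unity, and an imaginary quadratic field in which $p$ splits. It is Galois,
and $\iota$ commutes with $\Gamma$ on each generator, so it is a CM field.
Because of the quadratic field, $\iota v\neq v$ for all $v\mid p$. Let
$n=[K_v:\Q_p]$. Because of the roots of unity, the residue field at $v$
contains $\F_q$, and so $\ord_v q$ divides $n$. Thus the numbers
\[
m_i(v)=n\cdot\ord_v\alpha_i/\ord_v q
\]
are integers $\geq0$. The equations $\alpha_i\cdot\iota\alpha_i=q$ and
$\prod\alpha_i=q^r$ give
\[
m_i(v)+m_i(\iota v)=n,\qquad \sum\nolimits_i m_i(v)=rn.
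\]

Choose one prime $v$ from each pair $\{v,\iota v\}$. List the $n$ elements of
$\Gamma_v$, and write the list out $r$ times in succession. Cut the resulting
sequence into consecutive blocks of lengths $m_1(v),\dots,m_{2r}(v)$, and let
$\Phi_i\cap\Gamma_v$ be the set of terms of the $i$th block. As $m_i(v)\leq n$,
no block contains a repetition. Therefore this set has $m_i(v)$ elements, and
each element of $\Gamma_v$ lies in exactly $r$ blocks.

Now put $\Phi_i\cap\Gamma_{\iota v}=\iota(\Gamma_v\smallsetminus\Phi_i)$, which
makes $\Phi_i$ a CM type. This set has $n-m_i(v)=m_i(\iota v)$ elements, and
each element of $\Gamma_{\iota v}$ lies in it for $2r-r=r$ values of $i$.
\end{proof}

\section{Tate classes on abelian varieties}

For an abelian variety $X$ over $\F$, let $\cW^*(X)\subset H_\A^{2*}(X)(*)$ be
the $\Q$-span of the classes $f^*\gamma_0$, where $\gamma$ is a Hodge class on
a CM abelian variety $A$ over $\Qal$ and $f\in\Hom(X,A_0)$.

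\begin{theorem}\label{span}
Every element of $\cT_\ell^r(X)$ is a $\Q_\ell$-linear combination of
$\ell$-components of elements of $\cW^r(X)$.
\end{theorem}

\begin{proof}
We may suppose that $r>0$ and extend scalars to $\Omega$. Choose a model of $X$
over a field $\F_q$ so large that the Frobenius endomorphism acts on
$\cT_\ell^r(X)$ as $q^r$. By (\ref{tate}), its $q^r$-eigenspace in $H^{2r}(X)$
is spanned by products $e_1\cdots e_{2r}$ of eigenvectors $e_i\in H^1(X)$ whose
eigenvalues $\alpha_i$ have product $q^r$. It suffices to treat one such
product. Take $K$ and $\Phi_i$ as in Lemma \ref{types}, let $A_i$ be an abelian
variety of type $\Phi_i$ as in (\ref{st}), and let
$A=A_1\times\dots\times A_{2r}$.

\emph{The Hodge classes.} Choose a nonzero
$u_i\in H^1(A_i(\C),\Q)\otimes_\Q K$ on which each endomorphism $a\in K$ acts
as the scalar $a$, and put
\[
u=u_1\otimes\dots\otimes u_{2r}\in H^{2r}(A(\C),\Q)\otimes_\Q K .
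\]
Let $\Gamma$ act on the coefficients. The endomorphism $a$ acts on $\sigma u_i$
as $\sigma a$, and so $\sigma u_i$ has type $(1,0)$ or $(0,1)$ according as
$\sigma\in\Phi_i$ or not. By (\ref{types}b), every $\sigma u$ has type $(r,r)$.
Let $(b_k)$ and $(b_k')$ be $\Q$-bases of $K$ that are dual for the trace form.
Then
\[
u=\sum\nolimits_k b_k\gamma_k,\qquad
\gamma_k=\sum\nolimits_{\sigma\in\Gamma}\sigma(b_k'u).
\]
Each $\gamma_k$ is rational and of type $(r,r)$, that is, a Hodge class on $A$.

\emph{The eigenvalues.} Use (\ref{comp}) to regard $u_i$ as an element of
$H^1((A_i)_0)$. Take models of the $A_i$ over one large number field, with
residue field $\F_{q^N}$ say, and let $\beta_i\in K$ be as in (\ref{st}).
Frobenius acts on $u_i$ as $\beta_i$, which is therefore a Weil $q^N$-integer.
So is $\alpha_i^N$, and the two have the same order at each $v\mid p$ by
(\ref{st}) and (\ref{types}a). Hence $\beta_i/\alpha_i^N$ is a unit whose
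conjugates all have absolute value $1$, and so it is a root of unity. After
enlarging the number field, we have $\beta_i=\alpha_i^N$ for all $i$.

\emph{The homomorphisms.} Over $\F_{q^N}$, the vectors $u_i$ and $e_i$ now have
the same eigenvalue. As Frobenius is semisimple, some linear map
$H^1((A_i)_0)\to H^1(X)$ commuting with it sends $u_i$ to $e_i$. By
(\ref{tate}),
\[
e_i=\sum\nolimits_j c_{ij}\,f_{ij}^*u_i,\qquad
c_{ij}\in\Omega,\quad f_{ij}\in\Hom(X,(A_i)_0).
\]
On multiplying out, we find that $e_1\cdots e_{2r}$ is a linear combination of
the classes
\[
f^*u=\sum\nolimits_k b_k\,f^*(\gamma_k)_0,\qquad
f=(f_{1,j_1},\dots,f_{2r,j_{2r}})\colon X\to A_0 .\qedhere
\]
\end{proof}

\begin{remark}
The $\gamma_k$ lie in the subspace $\bigwedge_K^{2r}H^1(A(\C),\Q)$ of
$H^{2r}(A(\C),\Q)$, so they are Weil classes for the diagonal action of $K$ on
$A$. No other Hodge classes are needed.
\end{remark}

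\section{Good theories of rational Tate classes}

\subsection*{Definition}

By a \emph{class of varieties} I mean a collection $\cS$ of varieties over $\F$
that contains the abelian varieties and projective spaces and is closed under
products, disjoint unions, and taking connected components. The smallest one is
denoted $\cS_0$.

\begin{definition}[Milne 2009, 2.1, 3.1]
A \emph{good theory} on $\cS$ assigns to each $X\in\cS$ a graded
$\Q$-subalgebra $\cR^*(X)$ of $H_\A^{2*}(X)(*)$, in such a way that
\begin{enumerate}
\item[(R1)] $\cR^*$ is stable under $f^*$ and $f_*$ for regular maps $f$
between members of $\cS$;
\item[(R2)] the divisor classes on $X$ belong to $\cR^1(X)$;
\item[(R3)] $\gamma_0\in\cR^*(A_0)$ whenever $\gamma$ is a Hodge class on a CM
abelian variety $A$ over $\Qal$;
\item[(R4)] taking $l$-components gives an isomorphism
$\cR^*(X)\otimes\Q_l\to\cT_l^*(X)$ for every $l$.
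\end{enumerate}
\end{definition}

\subsection*{The fundamental theorems}

A connected member of $\cS_0$ is a product $X$ of an abelian variety $B$ with
projective spaces. Let $\cW^*(X)$ be the $\Q$-span of the products of elements
of $\cW^*(B)$ with monomials in the hyperplane classes. For a disconnected
variety, take the direct sum over the components. The nonzero monomials are
Tate classes and form a basis of $H_\ell^*(X)$ over $H_\ell^*(B)$, and so
Theorem \ref{span} holds for every $X\in\cS_0$.

\begin{theorem}\label{unique}
Let $\cR$ be a good theory on a class $\cS$. Then $\cR^*(X)=\cW^*(X)$ for all
$X\in\cS_0$. In particular, any two good theories on $\cS_0$ are equal.
\end{theorem}

\begin{proof}
By (R1), (R2), and (R3), $\cW^*(X)\subset\cR^*(X)$. The composite
\[
\cW^*(X)\otimes\Q_\ell\subset\cR^*(X)\otimes\Q_\ell
\xrightarrow{\ \simeq\ }\cT_\ell^*(X)
\]
is surjective by Theorem \ref{span}, and so the inclusion is an equality.
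\end{proof}

This completes the proof of uniqueness on $\cS_0$. To recover Milne's other two
theorems, we need to pass from $\ell$ to all primes. The argument is standard
(cf.\ Tate 1994, \S2; Milne 2009, 1.7).

\begin{lemma}\label{gram}
Let $X$ be connected of dimension $d$, with Frobenius semisimple on
$H_\ell^*(X)$. Let $R^*$ be a graded $\Q$-subalgebra of $H_\A^{2*}(X)(*)$ with
$\langle R^d\rangle\subset\Q$. Suppose that its $l$-components lie in
$\cT_l^*(X)$ for all $l$, and span it for $l=\ell$. Then
$R^*\otimes\Q_l\to\cT_l^*(X)$ is an isomorphism for all $l$.
\end{lemma}

\begin{proof}
Let $m$ be the number of eigenvalues of Frobenius on $H_l^{2r}(X)(r)$, counted
with multiplicity, that are roots of unity. It is independent of $l$, because
the characteristic polynomial is (Deligne 1974; Katz and Messing 1974). We have
$\dim\cT_l^r(X)\leq m$ for all $l$. For $l=p$, this uses that vectors fixed by
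$F$ and independent over $\Q_p$ are independent over the coefficient field of
the crystalline cohomology of the model.

By semisimplicity and Poincar\'e duality, $\cT_\ell^r(X)$ and
$\cT_\ell^{d-r}(X)$ are dual spaces of dimension $m$. Choose
$x_1,\dots,x_m\in R^r$ and $y_1,\dots,y_m\in R^{d-r}$ whose $\ell$-components
are bases. The matrix $(\langle x_iy_j\rangle)$ is rational and invertible.
Hence, for every $l$, the $l$-components of the $x_i$ are independent, and so
form a basis of $\cT_l^r(X)$. Given $x\in R^r$, we can subtract a $\Q$-linear
combination of the $x_i$ to make it orthogonal to all the $y_j$. Every
$l$-component of the difference is then zero. Thus the $x_i$ form a basis of
$R^r$.
\end{proof}

\begin{theorem}[cf.\ Milne 2009, 3.2]\label{weak}
Let $(\cR^*(X))_{X\in\cS_0}$ be a family of graded $\Q$-subalgebras satisfying
\textup{(R1), (R2), (R3)}, with $\cR^0(\mathrm{point})=\Q$. If the
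$l$-components of its elements are Tate classes for all $l$, then it is a good
theory.
\end{theorem}

\begin{proof}
By (R1), it suffices to prove (R4) for connected $X$, and
$\langle\cR^{\dim X}(X)\rangle\subset\Q$. As $\cR^*(X)\supset\cW^*(X)$, Theorem
\ref{span} allows us to apply Lemma \ref{gram}.
\end{proof}

\begin{remark}
Milne assumes that each $\cR^*(X)$ has finite degree, which is not needed here.
The condition $\cR^0(\mathrm{point})=\Q$ is tacit in his statement, and cannot
be dropped: if $\cR$ is good and $\epsilon$ is the projection onto the
$\ell$-component, then $\epsilon\cR+(1-\epsilon)\cR$ satisfies all the other
hypotheses but not (R4).
\end{remark}

\begin{theorem}[Milne 1999b]
Suppose that $\gamma_0$ is algebraic for every Hodge class $\gamma$ on a CM
abelian variety, as it is if the Hodge conjecture holds for these varieties.
Then every abelian variety over $\F$ satisfies the Tate conjecture for all $l$.
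\end{theorem}

\begin{proof}
Apply Theorem \ref{weak} to the algebraic classes.
\end{proof}

\section{Larger classes of varieties}

Milne passes from $\cS_0$ to a class $\cS$ with semisimple Frobenius maps by
his Corollary 2.16, according to which a theory on $\cS$ is determined by its
restriction to $\cS_0$. The proof transports rational Tate classes along an
isomorphism between $h^{2r}X$ and a motive built from $\cS_0$. But this
isomorphism is itself a rational Tate class on a product involving $X$, and so
it depends on the theory. To compare two theories, one needs correspondences
that belong to both.

\subsection*{A criterion for equality}

Correspondences are homogeneous, of any degree.

\begin{lemma}\label{lift}
Let $B_1,\dots,B_s$ be abelian varieties, and let
$c_j\in\cT_\ell^*(B_j\times X)$. A class in $\cT_\ell^r(X)$ that lies in
$\sum c_j(H_\ell^*(B_j))$ is in the $\Q_\ell$-span of the images under the
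$c_j$ of the $\ell$-components of the $\cW^*(B_j)$.
\end{lemma}

\begin{proof}
For suitable $r_j$, the class is in the image of the map
$\bigoplus H_\ell^{2r_j}(B_j)(r_j)\to H_\ell^{2r}(X)(r)$ defined by the $c_j$.
Over a large finite field, Frobenius commutes with this map and fixes the
class. It is semisimple on the source, and so the class has a fixed preimage.
Apply Theorem \ref{span} to the preimage.
\end{proof}

\begin{theorem}\label{crit}
Let $\cR_1$ and $\cR_2$ be good theories on a class $\cS$, and let $X\in\cS$.
Then $\cR_1^*(X)=\cR_2^*(X)$ if and only if $\cT_\ell^*(X)$ is contained in the
sum of the spaces $c(H_\ell^*(B))$, where $B$ runs over the abelian varieties
and $c$ over the correspondences in
$\cR_1^*(B\times X)\cap\cR_2^*(B\times X)$.
\end{theorem}

\begin{proof}
For the necessity, take $B=0$. Conversely, the sum of the spaces $c(\cW^*(B))$
lies in both $\cR_1^*(X)$ and $\cR_2^*(X)$, and its $\ell$-components span
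$\cT_\ell^*(X)$ by the lemma. By (R4), it equals both.
\end{proof}

Say that $X$ is of \emph{abelian type} if $H_\ell^*(X)$ is spanned by the
images of the cohomology of abelian varieties under algebraic correspondences.
Curves and the members of $\cS_0$ are of abelian type. The property passes to
products, to blow-ups at points, and to images under surjective regular maps.

\begin{corollary}\label{ss}
Let $\Sss$ be the class of all varieties with semisimple Frobenius maps. Two
good theories on $\Sss$ agree on every $X\in\Sss$ that is of abelian type or
satisfies the Tate conjecture for $\ell$.
\end{corollary}

\begin{proof}
By the theorem, it suffices to show that a good theory on $\Sss$ contains the
algebraic classes on each $Y\in\Sss$. The rational Chow ring of $Y$ is
generated by the Chern classes of vector bundles $E$, and these are polynomials
in the direct images of the powers of $c_1(\mathcal{O}(1))$ under $\PP(E)\to Y$
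(Fulton 1998, 15.2.16 and \S\S3.1--3.2). The projective bundle formula shows
that $\PP(E)\in\Sss$, and so we can apply (R1) and (R2).
\end{proof}

\subsection*{Twisting a theory}

Call a family $g=(g_Y)_{Y\in\cS}$ of automorphisms of the graded
$\Q_\ell$-algebras $H_\ell^*(Y)$ a \emph{twist} if it commutes with $f^*$ for
all regular maps $f$ between members of $\cS$, and fixes $H_\ell^1$ and the
divisor classes. Let $g$ act on $H_\A^{2*}(Y)(*)$ by changing only the
$\ell$-component.

\begin{proposition}\label{twist}
If $\cR$ is a good theory on $\cS$ and $g$ is a twist, then $g\cR$ is a good
theory that agrees with $\cR$ on $\cS_0$. If $g$ moves some $\ell$-adic Tate
class, then $g\cR\neq\cR$.
\end{proposition}

\begin{proof}
The cohomology of a connected member of $\cS_0$ is generated by $H^1_\ell$ and
divisor classes, and so $g$ is the identity on $\cS_0$. Thus $g\cR$ satisfies
(R3), and it clearly satisfies (R2). The top cohomology group of a connected
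variety is spanned by a power of a divisor class. Therefore $g$ preserves the
Poincar\'e pairings and commutes with the maps $f_*$, which gives (R1).
Frobenius maps are regular, and so $g$ preserves $\cT_\ell^*$, which gives
(R4).

Suppose that $g\cR=\cR$. For $x\in\cR^*(Y)$, the element $gx-x$ of $\cR^*(Y)$
has $p$-component zero, and so it is zero by (R4). Hence $g$ fixes
$\cT_\ell^*(Y)$.
\end{proof}

\begin{remark}\label{open}
Thus, if $\Sss$ carries a good theory, its uniqueness implies that every twist
on $\Sss$ fixes all Tate classes. A twist on $\Sss$ fixes the algebraic
classes, by the argument in (\ref{ss}), and so this conclusion would follow
from the Tate conjecture for $\Sss$. I know no unconditional proof of it.
\end{remark}

\subsection*{A counterexample}

Let $p$ be odd, let $E_1$ and $E_2$ be nonisogenous elliptic curves over $\F$,
and let $B=E_1\times E_2$. The Kummer surface $X$ of $B$ is the quotient by
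$\pm1$ of the blow-up $\tilde B$ of $B$ at its sixteen $2$-torsion points. Let
$\cS_X$ be the smallest class containing $X$. The cohomology of $X$ is the even
part of that of $\tilde B$, and the members of $\cS_X$ are of abelian type and
have semisimple Frobenius maps.

\begin{theorem}\label{kummer}
For every good theory on $\cS_X$, there is a different good theory with the
same restriction to $\cS_0$. If the Hodge conjecture holds for CM abelian
varieties, then a good theory on $\cS_X$ exists, and so there are at least two.
\end{theorem}

\begin{proof}
Under the Hodge conjecture for CM abelian varieties, the algebraic classes on
the members of $\cS_X$ satisfy (R1), (R2), and (R3). They span the $\ell$-adic
Tate classes by Lemma \ref{lift}, and so they satisfy (R4) by Lemma \ref{gram}.
It remains to construct, unconditionally, a twist that moves a Tate class.

Write $H_\ell^2(X)=D\oplus T$, where $D$ is spanned by the divisor classes and
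$T$ is its orthogonal complement. As $\Hom(E_1,E_2)=0$, there is a
Frobenius-equivariant isomorphism
\begin{equation}\label{T}
T\simeq H_\ell^1(E_1)\otimes H_\ell^1(E_2)\subset H_\ell^2(B).
\end{equation}
Let $g_X$ be $-1$ on $T$ and $1$ on $H_\ell^0\oplus D\oplus H_\ell^4$. This is
an algebra automorphism. Write each connected $Y\in\cS_X$ as a product of
copies of $X$, one abelian variety, and projective spaces. Let $g_Y$ be the
tensor product of $g_X$ on the copies of $X$ with the identity on the other
factors. For disconnected varieties, take direct sums.

Only the abelian factor of $Y$ has nonzero $H^1_\ell$. Hence $g_Y$ fixes
$H_\ell^1(Y)$, and a class in $H_\ell^2(Y)$ is the sum of the pull-backs of its
restrictions to the factors (embedded by choosing base points). In particular,
$g_Y$ fixes the divisor classes. The algebra $H_\ell^*(Y)$ is generated by
$H_\ell^1(Y)$, the divisor classes, and the copies of $T$. To show that $g$
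commutes with all pull-backs, it therefore suffices to prove that
\begin{equation}\label{sign}
g_Y(h^*t)=-h^*t\qquad
\text{for all regular maps }h\colon Y\to X\text{ and all }t\in T.
\end{equation}

The class $h^*t$ has degree zero on every curve in $Y$. Its restriction to a
copy of $X$ therefore lies in $T$, and its restriction to a projective space is
zero. Let $h'\colon B'\to X$ be the restriction of $h$ to the abelian factor,
and let $N\subset X$ be one of the sixteen curves with $N^2=-2$. If $h'$ were
surjective, some irreducible curve $C\subset B'$ would map onto $N$, and the
effective divisor $h'^*N$ would have negative degree on $C$. This is
impossible, because some translate of the divisor does not contain $C$. Thus
$h'$ is constant or factors through the normalization of a curve in $X$, and in
either case $h'^*t=0$. This proves (\ref{sign}), and so $g$ is a twist.

Finally, $T(1)$ is self-dual, and so (\ref{T}) defines a nonzero Tate class in
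\[
T\otimes H_\ell^2(B)(2)\subset H_\ell^4(X\times B)(2).
\]
On it $g$ acts as $-1$, and Proposition \ref{twist} applies.
\end{proof}

\section*{References}

\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Andr\'e, Y.} 1992. Une remarque \`a propos des cycles de Hodge de type
CM, pp.\ 1--7. \emph{In} S\'eminaire de Th\'eorie des Nombres, Paris, 1989--90,
Progr.\ Math.\ 102. Birkh\"auser.

\textsc{Andr\'e, Y.} 2006. Cycles de Tate et cycles motiv\'es sur les
vari\'et\'es ab\'eliennes en caract\'eristique $p>0$. \emph{J. Inst.\ Math.\
Jussieu} 5:605--627.

\textsc{Broe, M.} 2026. The Tate conjecture for abelian fourfolds over finite
fields. arXiv:2608.28651.

\textsc{Clozel, L.} 1999. Equivalence num\'erique et \'equivalence
cohomologique pour les vari\'et\'es ab\'eliennes sur les corps finis.
\emph{Ann.\ of Math.} 150:151--163.

\textsc{Deligne, P.} 1974. La conjecture de Weil.\ I. \emph{Publ.\ Math.\
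IH\'ES} 43:273--307.

\textsc{Deligne, P.} 1982. Hodge cycles on abelian varieties, pp.\ 9--100.
\emph{In} Lecture Notes in Math.\ 900. Springer.

\textsc{Fulton, W.} 1998. Intersection theory, second edition. Springer.

\textsc{Honda, T.} 1968. Isogeny classes of abelian varieties over finite
fields. \emph{J. Math.\ Soc.\ Japan} 20:83--95.

\textsc{Jannsen, U.} 1992. Motives, numerical equivalence, and
semi-simplicity. \emph{Invent.\ Math.} 107:447--452.

\textsc{Katz, N. M. and Messing, W.} 1974. Some consequences of the Riemann
hypothesis for varieties over finite fields. \emph{Invent.\ Math.} 23:73--77.

\textsc{McNaughton, R.} 1959. Scheduling with deadlines and loss functions.
\emph{Management Sci.} 6:1--12.

\textsc{Milne, J. S.} 1999a. Lefschetz classes on abelian varieties.
\emph{Duke Math.\ J.} 96:639--675.

\textsc{Milne, J. S.} 1999b. Lefschetz motives and the Tate conjecture.
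\emph{Compositio Math.} 117:45--76.

\textsc{Milne, J. S.} 2009. Rational Tate classes. \emph{Mosc.\ Math.\ J.}
9:111--141. arXiv:0707.3167.

\textsc{Milne, J. S.} 2020. Hodge classes on abelian varieties.
arXiv:2010.08857.

\textsc{Milne, J. S.} 2025. Abelian motives and Shimura varieties in nonzero
characteristic. arXiv:2508.09972.

\textsc{Milne, J. S.} 2026. On the Hodge, Tate, and standard conjectures for
abelian varieties. arXiv:2612.32557.

\textsc{OpenAI} 2026. The rational Hodge conjecture for CM abelian varieties.
Preprint, \texttt{github.com/openai/math}.

\textsc{Pohlmann, H.} 1968. Algebraic cycles on abelian varieties of complex
multiplication type. \emph{Ann.\ of Math.} 88:161--180.

\textsc{Serre, J.-P. and Tate, J.} 1968. Good reduction of abelian varieties.
\emph{Ann.\ of Math.} 88:492--517.

\textsc{Tate, J.} 1966. Endomorphisms of abelian varieties over finite fields.
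\emph{Invent.\ Math.} 2:134--144.

\textsc{Tate, J.} 1971. Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur
un corps fini (d'apr\`es T. Honda), pp.\ 95--110. \emph{In} S\'eminaire
Bourbaki 1968/69, Exp.\ 352, Lecture Notes in Math.\ 179. Springer.

\textsc{Tate, J.} 1994. Conjectures on algebraic cycles in $l$-adic
cohomology, pp.\ 71--83. \emph{In} Motives, Proc.\ Sympos.\ Pure Math.\ 55,
Part 1. Amer.\ Math.\ Soc.

\endgroup
\end{document}
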